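\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\adm}{\mathrm{a}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\nmo}{\operatorname{N}^0}
\newcommand{\edges}{\mathrm{Ed}}
\newcommand{\vertices}{\mathrm{Vert}}

\numberwithin{equation}{section}

\begin{document}

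\title{Tate's limit and the height jump divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14G40, secondary 11G50, 14H10, 14K15.}

\keywords{Abelian scheme, admissible pairing, height jump divisor, N\'eron model, Poincar\'e bundle.}

\begin{abstract}
We give a one-page proof of the theorem of O. Biesel, D. Holmes and R. de Jong that the height jump divisor of a family of semistable curves is effective. The argument combines Tate's limit with the fact that a rational function without poles on a normal scheme is regular. It uses neither graphs nor metrics, and applies to every polarized abelian scheme, in any characteristic and with any type of reduction. We also give a separate short derivation of the formula and the bounds for the height jump in the case of curves.
\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

\section{Introduction}

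Let $S$ be a regular scheme, and let $A$ be a polarized abelian scheme over a dense open subscheme $U$ of $S$. Through the Poincar\'e bundle, two sections $P,Q\in A(U)$ determine a line bundle $\pair{P,Q}$ on $U$. The N\'eron models of $A$ at the points of codimension one single out an extension $\pair{P,Q}_\adm$ of this bundle to a $\qq$-line bundle on $S$. Given a test curve $f\colon T\to S$ whose generic point lands in $U$, one may either extend and then pull back, or pull back and then extend. The two results differ by a $\qq$-divisor $J(f;P,Q)$ on $T$, the \emph{height jump divisor}.

Height jumping was found by R. Hain \cite{hain} in the setting of Hodge theory, and he conjectured that the jump is effective for certain natural sections with $P=Q$. The algebraic version is due to O. Biesel, D. Holmes and R. de Jong \cite{bhj}. Their main theorem \cite[Theorem 4.1]{bhj}, which extends earlier work \cite{hdj}, states that $J(f;P,P)$ is effective when $A$ is the jacobian of a semistable curve over $S$ and $P$ comes from a relative divisor of degree zero. They compute the jump in terms of Green's functions on labelled dual graphs, and then show that these functions are concave and extend continuously to networks in which some resistances vanish.

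Over the complex numbers three further proofs are known. J. I. Burgos Gil, Holmes and de Jong treated families of abelian varieties by an asymptotic analysis of the biextension metric \cite{sing}. They then treated all semipositive hermitian line bundles that admit Lear extensions \cite{pos}, by deforming the test curve and applying Stokes's theorem. P. Brosnan and G. Pearlstein \cite{bp} used a pairing on intersection cohomology. As far as we know, the proof in \cite{bhj} has remained the only one that covers positive and mixed characteristic.

In this paper we obtain the sign of the jump without computing it. Choose finitely many sections generating the $d$-th power of the ample line bundle attached to the polarization, and evaluate them at $nP$. Locally on $S$ this gives functions on $U$. Their poles along the boundary are bounded independently of $n$, whereas their smallest order of vanishing along $f$ is $dn^2$ times the jump, up to a bounded error. Letting $n$ grow, we see that the jump cannot be negative. The only facts about degenerations that enter are those needed to define the jump. In particular we do not need $A$ to be a jacobian, or to have semistable reduction (Theorem \ref{effective}).

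For curves, \cite{bhj} also provides a formula for the jump and a bound on its size. We reprove these as well (Theorem \ref{bounds}). That part is independent of the first, and is a shortening of the original argument. We do not revisit the applications to global heights made in \cite{bhj}.

\subsection{Outline of the paper}
Sections \ref{prelims} and \ref{pairing} contain the definitions. The results are stated in Section \ref{statements}, and the origins of the method are discussed in Section \ref{connection}. The whole proof of effectivity is in Section \ref{proofeffective}. Sections \ref{networks} and \ref{proofbounds} concern only the formula and the bounds.

\section{Preliminaries} \label{prelims}

Let $A\to U$ be an abelian scheme over a noetherian scheme, let $\lambda\colon A\to A^\vee$ be a polarization, and let $\pp$ be the Poincar\'e bundle on $A\times_U A^\vee$. We put
\[ \LL=(\mathrm{id},\lambda)^*\pp \, . \]
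On a geometric fiber $\lambda$ is induced by an ample line bundle $H$, and $\LL$ restricts to $H\otimes[-1]^*H$. Hence $\LL$ is relatively ample. The bundle $\pp$ is a biextension, so that $(P,\lambda Q)^*\pp$ is canonically biadditive in $P,Q\in A(U)$. In particular we have isomorphisms
\begin{equation} \label{square}
(nP)^*\LL \cong (P^*\LL)^{\otimes n^2} \, ,
\end{equation}
compatible with base change.

A \emph{trait} is the spectrum of a discrete valuation ring. A rational section of a line bundle on a trait has an order, denoted $\ord$, with values in $\zz\cup\{\infty\}$. The definition of the height jump rests on the following classical results of A. N\'eron and A. Grothendieck.

\begin{prop} \label{neron}
Let $T$ be a trait with generic point $\eta$, and let $A$ be an abelian variety over $\eta$.
\begin{enumerate}[label=$(\alph*)$]
\item The N\'eron model of $A$ over $T$ exists and is of finite type. If $\nmo(A)$ denotes its identity component, then $\nmo(A)(T)$ has finite index in $A(\eta)$.
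\item The Poincar\'e bundle extends uniquely to a biextension $\bar\pp$ on $\nmo(A)\times_T\nmo(A^\vee)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a) see \cite[Section 1.3]{blr}. For (b) see \cite[Expos\'e VIII, Th\'eor\`eme 7.1]{sga} or \cite[Proposition 2.8.2]{mb}.
\end{proof}

In this situation a polarization $\lambda$ extends to a homomorphism $\nmo(A)\to\nmo(A^\vee)$, and $\bar\LL=(\mathrm{id},\lambda)^*\bar\pp$ is a line bundle on $\nmo(A)$ extending $\LL$. Since $\bar\pp$ is a biextension, for $P\in\nmo(A)(T)$ the isomorphism \eqref{square} extends to an isomorphism
\begin{equation} \label{squarebar}
(nP)^*\bar\LL \cong (P^*\bar\LL)^{\otimes n^2}
\end{equation}
on $T$.

\section{The admissible pairing and the height jump} \label{pairing}

From now on $S$ is an integral, noetherian, regular and separated scheme, $U\subset S$ is a dense open subscheme, and $(A,\lambda)$ is a polarized abelian scheme over $U$. The finitely many prime divisors $Z_i$ of $S$ that do not meet $U$ are called the \emph{boundary divisors}. Let $T_i$ be the spectrum of the local ring of $S$ at the generic point of $Z_i$, and $f_i\colon T_i\to S$ the canonical map. For $P,Q\in A(U)$ we set
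\[ \pair{P,Q}=(P,\lambda Q)^*\pp^{\otimes -1} \, . \]

Since $S$ is regular, this line bundle extends to $S$, and its extensions as a $\qq$-line bundle form a torsor under $\bigoplus_i\qq\cdot Z_i$. To give an extension over $S$ is therefore the same as to give one over each $T_i$.

\begin{definition}[Admissible pairing]
If $S$ is a trait, choose $m>0$ such that $mP$ and $mQ$ extend to sections of $\nmo(A)$, and put
\[ \pair{P,Q}_\adm=\bigl((mP,\lambda(mQ))^*\bar\pp\bigr)^{\otimes -1/m^2} \, . \]
By biadditivity this extension of $\pair{P,Q}$ does not depend on $m$. For general $S$, we let $\pair{P,Q}_\adm$ be the extension of $\pair{P,Q}$ whose pullback to each $T_i$ is $\pair{f_i^*P,f_i^*Q}_\adm$.
\end{definition}

\begin{definition}[Height jump divisor]
A morphism $f\colon T\to S$ is \emph{non-degenerate} if $T$ is integral, noetherian, regular and separated, and its generic point maps into $U$. The $\qq$-line bundle
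\[ f^*\pair{P,Q}_\adm^{\otimes -1}\otimes\pair{f^*P,f^*Q}_\adm \]
then has a canonical trivializing section over $f^{-1}U$. The divisor of this section on $T$ is the \emph{height jump divisor} $J(f;P,Q)$.
\end{definition}

By construction $J(f;P,Q)$ is biadditive in $P$ and $Q$, is compatible with localization on $S$ and on $T$, and vanishes for $f=f_i$.

\begin{example}[Jacobians] \label{jacobians}
Let $C\to S$ be a generically smooth semistable curve, and let $U$ be the locus over which it is smooth. Take for $A$ the jacobian of $C_U$, with its principal polarization. Relative Cartier divisors $D,E$ of degree zero on $C\to S$ give sections of $A$, and hence objects $\pair{D,E}_\adm$ and $J(f;D,E)$. These are the objects of \cite[Section 3]{bhj}. Indeed, the pairing is defined there by the same formula, on a N\'eron model over an open subscheme of $S$ containing all points of codimension one, and over $T_i$ that model is the usual N\'eron model.
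\end{example}

\section{Statement of the results} \label{statements}

\subsection{Effectivity}

\begin{thm} \label{effective}
For every $P\in A(U)$ and every non-degenerate morphism $f\colon T\to S$, the height jump divisor $J(f;P,P)$ is effective.
\end{thm}

In the situation of Example \ref{jacobians} this says that $J(f;D,D)$ is effective, which is \cite[Theorem 4.1]{bhj}. The proof is given in Section \ref{proofeffective}.

\subsection{Bounds in the case of curves}

A semistable curve $C\to S$ is called \emph{quasisplit} if the irreducible components of its fibers are geometrically irreducible, and the map from its non-smooth locus to $S$ is an immersion locally on the source.

\begin{thm} \label{bounds}
In Example \ref{jacobians}, suppose that $C\to S$ is quasisplit and that $D,E$ are supported in its smooth locus. Let $s\in S\setminus U$, and let $Z_1,\ldots,Z_r$ be the boundary divisors through $s$. There is a function $\Phi\in\qq(x_1,\ldots,x_r)$, homogeneous of weight one and regular on $\rr_{>0}^r$, with the following properties.
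\begin{enumerate}[label=$(\alph*)$]
\item Let $f\colon T\to S$ be a non-degenerate morphism from a trait whose closed point $t$ maps to $s$, and put $m_i=\ord_t f^*Z_i$. Then
\[ \ord_t J(f;D,E)=\Phi(m_1,\ldots,m_r) \, . \]
\item There is a constant $c$ such that
\[ |\Phi(x)|\le c\cdot\min_i\sum_{j\ne i}x_j \]
for all $x\in\rr_{>0}^r$. In particular $\Phi$ has limiting value $0$ at each standard basis vector.
\item If local equations of $Z_1,\ldots,Z_r$ form part of a regular system of parameters at $s$, then $\Phi$ is determined by $(a)$.
\end{enumerate}
\end{thm}

This recovers \cite[Theorem 4.2]{bhj}, subject to the remark below. The function $\Phi$ is written down in \eqref{formula}, which is the formula of \cite[Theorem 7.8]{bhj}.

\begin{remark}
Uniqueness of $\Phi$ is asserted in \cite{bhj} without a hypothesis, but one is needed. Suppose that the boundary at $s$ is given by $uv(u+v)=0$, for regular parameters $u,v$. Then two of $m_1,m_2,m_3$ always coincide, and so one can add $(x_1-x_2)(x_2-x_3)(x_3-x_1)/(x_1+x_2+x_3)^2$ to $\Phi$. For a similar reason we have omitted the boundary divisors that miss $s$. They have $m_i=0$, and do not affect the bound in (b).
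\end{remark}

\section{Connection with earlier work} \label{connection}

To remove a bounded error by replacing $P$ with $nP$ and dividing by $n^2$ is J. Tate's construction of the canonical height, and Lemma \ref{weil} below is the standard boundedness property of local Weil heights. X. Yuan and S. Zhang \cite[Section 6.1]{yz} apply Tate's argument to sequences of projective models, and obtain nef adelic extensions of bundles such as $\LL$. A. Carney \cite{carney} combines their construction with N\'eron models to study the variation of canonical heights over a curve.

That semipositivity forces the jump to be effective is the principle behind the analytic proof in \cite{pos}. Its counterpart in birational geometry is the negativity lemma. Our proof can be viewed as a local and elementary meeting of these two ideas. Positivity enters only through the global generation of a power of $\LL$, and no compactification, metric or intersection number is required.

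In Sections \ref{networks} and \ref{proofbounds} we keep the strategy of \cite{bhj}. The link between the admissible pairing and Green's functions goes back to Zhang \cite{zh}, and the use of the least power principle and of the Cauchy--Schwarz inequality is taken from \cite[Appendix A]{bhj}. The change is that we use the least power principle as the \emph{definition} of the Green's function. It makes sense when some resistances vanish, so that the spanning forest formula and the continuity theorem of that appendix are not needed.

\section{Proof of Theorem \ref{effective}} \label{proofeffective}

\begin{lem} \label{weil}
Let $T$ be a trait with generic point $\eta$, let $X$ be a $T$-scheme of finite type, and let $H$ be a line bundle on $X$. Let $\theta_1,\ldots,\theta_q$ be sections of $H$ over $X_\eta$ with no common zero. Then there is an integer $c$ such that
\[ \bigl|\min_k\ord(x^*\theta_k)\bigr|\le c \quad\text{for all } x\in X(T) \, , \]
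the orders being taken in the line bundle $x^*H$.
\end{lem}
\begin{proof}
Cover $X$ by finitely many affine opens on which $H$ is trivial. As $T$ is local, every $x$ factors through one of them, so we may assume that $X=\Spec B$ and $H=O_X$. Let $\pi$ be a uniformizer on $T$, and write $\sum_k b_k\theta_k=1$ in $B[1/\pi]$. Choose $c$ such that all $\pi^c\theta_k$ and $\pi^cb_k$ come from $B$. Then all $\theta_k(x)$ and $b_k(x)$ have order at least $-c$. Since $\sum_k b_k(x)\theta_k(x)=1$, some $\theta_k(x)$ has order at most $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
After localizing we may assume that $T$ is a trait and that $S=\Spec R$ with $R$ a regular local ring. Let $Z_1,\ldots,Z_r$ be the boundary divisors, and let $z\in R$ be an equation of their sum. We treat $f_0=f$ on the same footing as $f_1,\ldots,f_r$. For $0\le i\le r$, let $j_i$ be the multiplicity of $J(f_i;P,P)$, and write $v_i(h)=\ord f_i^*h$ for a regular function $h$ on $U$. We know that $j_1=\cdots=j_r=0$, and we must show that $j_0\ge0$.

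Let $N_i$ be the identity component of the N\'eron model of $f_i^*A$, with its line bundle $\bar\LL_i$. Replacing $P$ by a positive multiple, we may assume that $f_i^*P$ extends to a section $P_i$ of $N_i$ for $0\le i\le r$. Then $\pair{P,P}_\adm^{\otimes-1}$ is an ordinary line bundle on $S$ extending $P^*\LL$. Let $\sigma$ be a generator of it. By the definition of the jump, $f_i^*\sigma$ has order $-j_i$ as a rational section of $P_i^*\bar\LL_i=\pair{f_i^*P,f_i^*P}_\adm^{\otimes -1}$.

As $U$ is quasi-affine, the relatively ample bundle $\LL$ is ample on $A$. Hence for some $d>0$ there are global sections $\theta_1,\ldots,\theta_q$ of $\LL^{\otimes d}$ with no common zero. Using \eqref{square}, define regular functions $h_{n,k}$ on $U$ by
\[ (nP)^*\theta_k=h_{n,k}\cdot\sigma^{\otimes dn^2} \, . \]
By \eqref{squarebar}, the pullback of this section along $f_i$ has order $v_i(h_{n,k})-dn^2j_i$ in $(nP_i)^*\bar\LL_i^{\otimes d}$. Lemma \ref{weil}, applied to $N_0,\ldots,N_r$, therefore gives an integer $c$ such that
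\begin{equation} \label{key}
\bigl|\min_k v_i(h_{n,k})-dn^2j_i\bigr|\le c \quad\text{for all } n\ge1 \text{ and } 0\le i\le r \, .
\end{equation}

For $i\ge1$ we have $j_i=0$, so \eqref{key} shows that $h_{n,k}$ has a pole of order at most $c$ along $Z_i$. Thus $z^ch_{n,k}$ has no pole along any prime divisor of $S$, and since $R$ is normal it lies in $R$. It follows that $v_0(h_{n,k})\ge-c\,v_0(z)$, where $v_0(z)$ is finite because $f$ is non-degenerate. Now \eqref{key} for $i=0$ yields
\[ dn^2j_0\ \ge\ -c-c\,v_0(z) \quad\text{for all } n\ge1 \, . \]
Dividing by $dn^2$ and letting $n\to\infty$, we find $j_0\ge0$.
\end{proof}

\section{Resistive networks} \label{networks}

We now turn to Theorem \ref{bounds}. Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. Orient each edge $e$, from $e^-$ to $e^+$ say, and define $\partial\colon\rr^{\edges(\Gamma)}\to\rr^{\vertices(\Gamma)}$ by $\partial e=e^+-e^-$. The image of $\partial$ is the space of vectors with sum zero, and $\dd,\ee$ will denote such vectors. A \emph{flow} for $\dd$ is a solution $I$ of $\partial I=\dd$. We write $\|\dd\|$ for the sum of the positive entries of $\dd$. For resistances $\mu\in\rr_{\ge0}^{\edges(\Gamma)}$ we put $|\mu|=\sum_e\mu(e)$.

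\begin{definition}[Green's function]
We set
\[ g_\mu(\dd)=\min_{\partial I=\dd}\ \sum_e\mu(e)I(e)^2 \, . \]
\end{definition}

For any one flow $I$, this is the squared euclidean distance from $\sqrt\mu\,I$ to the subspace $\sqrt\mu\,\ker\partial$. Hence the minimum exists, and $g_\mu$ is a positive semidefinite quadratic form. It does not depend on the orientation. We denote the associated symmetric bilinear form by $g_\mu(\dd,\ee)$.

\begin{prop} \label{green}
Let $\mu,\nu\in\rr_{\ge0}^{\edges(\Gamma)}$.
\begin{enumerate}[label=$(\alph*)$]
\item We have $g_{a\mu}=a\,g_\mu$ for $a\ge0$, and
\[ g_\mu(\dd)+g_\nu(\dd)\ \le\ g_{\mu+\nu}(\dd)\ \le\ g_\mu(\dd)+|\nu|\,\|\dd\|^2 \, . \]
\item The value $g_\mu(\dd)$ does not change if we contract an edge of resistance zero and push $\dd$ forward. Nor does it change if we replace an edge by a chain of the same total resistance and extend $\dd$ by zero.
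\item Suppose that all $\mu(e)$ are positive, and let $L=\partial\circ\mu^{-1}\circ{}^t\partial$ be the Laplacian. The equation $L\phi=\dd$ has a solution, unique up to constants, and $g_\mu(\dd,\ee)=\phi\cdot\ee$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Homogeneity and the first inequality hold because $g_\mu(\dd)$ is a minimum of linear functions of $\mu$. For the second inequality it suffices to find a flow $I$ that is minimizing for $\mu$ and has $|I(e)|\le\|\dd\|$ for all $e$. Take a minimizing flow with minimal support, and orient $\Gamma$ so that $I\ge0$. The support contains no directed cycle, since subtracting a suitable multiple of one would shrink the support without increasing the sum. Given $e$ in the support, let $W$ be the set of vertices reachable from $e^+$ by directed paths in the support. Then $e$ enters $W$ and no edge of the support leaves $W$, so $I(e)\le\sum_{w\in W}\dd(w)\le\|\dd\|$.

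(b) When $e$ is contracted, the kernel of the pushforward on $\rr^{\vertices(\Gamma)}$ is spanned by $\partial e$. Hence forgetting $I(e)$ maps the flows for $\dd$ onto the flows for its image. When $e$ is replaced by a chain, every flow is constant along that chain. In both cases the sum to be minimized is preserved.

(c) The map $L$ is symmetric and its kernel consists of the constants, which gives existence and uniqueness. Now $I=\mu^{-1}\,{}^t\partial\phi$ is a flow for $\dd$, and $\sum_e\mu(e)I(e)K(e)=\phi\cdot\partial K$ for every $K\in\rr^{\edges(\Gamma)}$. Taking $K\in\ker\partial$ shows that $I$ is minimizing, and taking $K=I$ gives $g_\mu(\dd)=\phi\cdot\dd$. The bilinear statement follows, as $L$ is symmetric.
\end{proof}

By (b) and (c), our $g_\mu$ agrees with the Green's function of \cite[Section 6]{bhj}, also when some resistances vanish.

\section{Proof of Theorem \ref{bounds}} \label{proofbounds}

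We may assume that $S=\Spec R$ with $R=O_{S,s}$. Let $z_i\in R$ be an equation of $Z_i$. Let $\Gamma$ be the dual graph of $C_s$, and let $\dd,\ee\in\zz^{\vertices(\Gamma)}$ be the multidegrees of $D,E$ on $C_s$. We use two standard facts about semistable curves.

The first is their local structure; see \cite[Proposition 2.2, Remark 4.2 and Section 5]{holmes}. At a node $e$ of $C_s$, the completed \'etale local ring of $C$ has an equation $xy=\alpha_e$, with $\alpha_e$ in the maximal ideal of $R$. The dual graph at any point $\zeta\in S$ arises from $\Gamma$ by contracting the edges for which $\alpha_e$ is a unit at $\zeta$. The other nodes keep their parameters $\alpha_e$, and multidegrees are pushed forward, since degrees are constant in flat families. In particular $S\setminus U$ is the zero locus of $\prod_e\alpha_e$. Thus, up to units,
\[ \alpha_e=z_1^{a_1(e)}\cdots z_r^{a_r(e)} \, , \]
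with $a_1,\ldots,a_r\in\zz_{\ge0}^{\edges(\Gamma)}$ and $\sum_i a_i(e)>0$ for every $e$.

The second concerns the Deligne pairing $\pair{D,E}_\Del$ of \cite{de}. This is a line bundle on $S$ extending $\pair{D,E}$, biadditive and compatible with base change. For a regular semistable curve over a trait, adding a vertical divisor to one argument twists this extension by the intersection number of that divisor with the other argument. If moreover both arguments have multidegree zero, then the Deligne pairing equals the admissible pairing; see \cite[Corollaire 2.8.5 and the proof of Th\'eor\`eme 6.15]{mb}.

\begin{prop} \label{trait}
Let $f\colon T\to S$ be a non-degenerate morphism from a trait, whose closed point $t$ need not map to $s$. Put $\mu(e)=\ord f^*\alpha_e$. Then
\[ \pair{f^*D,f^*E}_\adm=f^*\pair{D,E}_\Del\otimes O_T\bigl(g_\mu(\dd,\ee)\cdot[t]\bigr) \]
as extensions of their common generic fiber.
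\end{prop}
\begin{proof}
N\'eron models commute with strict henselization \cite[Section 7.2]{blr}, so we may assume that $T$ is strictly henselian. Let $X$ be the minimal resolution of $C_T$. We keep the names $D,E$ for the pullbacks to $X$. Their Deligne pairing is $f^*\pair{D,E}_\Del$, as they avoid the nodes.

The dual graph of $X_t$ is obtained from $\Gamma$ by replacing each edge $e$ with a chain of $\mu(e)$ edges, where a chain of length zero means a contraction. By Proposition \ref{green}(b) we may compute $g_\mu(\dd,\ee)$ on this graph, with all resistances equal to $1$. Its Laplacian $L$ is minus the intersection matrix of $X_t$. Choose rational solutions of $L\phi=\dd$ and $L\psi=\ee$, and view them as vertical $\qq$-divisors on $X$. Then $D+\phi$ and $E+\psi$ have multidegree zero, so the admissible pairing is $\pair{D+\phi,E+\psi}_\Del$. This is the twist of $\pair{D,E}_\Del$ by
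\[ (D+\phi)\cdot\psi+\phi\cdot E=\phi\cdot\ee=g_\mu(\dd,\ee) \, , \]
where the last equality is Proposition \ref{green}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
For $x\in\rr_{>0}^r$ put
\begin{equation} \label{formula}
B_x=g_{x_1a_1+\cdots+x_ra_r}-\sum_{i=1}^r x_i\,g_{a_i} \, , \qquad \Phi(x)=B_x(\dd,\ee) \, .
\end{equation}
All entries of $\sum_i x_ia_i$ are positive, and the numbers $g_{a_i}(\dd,\ee)$ are rational by Proposition \ref{green}(b) and (c). Proposition \ref{green}(c) and Cramer's rule thus show that $\Phi$ lies in $\qq(x_1,\ldots,x_r)$ and is regular on $\rr_{>0}^r$. It is homogeneous of weight one by Proposition \ref{green}(a).

(a) Applying Proposition \ref{trait} to each $f_i$, for which $\mu=a_i$, we find
\[ \pair{D,E}_\adm=\pair{D,E}_\Del\otimes O_S\Bigl(\sum_i g_{a_i}(\dd,\ee)\cdot Z_i\Bigr) \, . \]
Pull this back along $f$, and compare with Proposition \ref{trait} for $f$ itself, for which $\mu=\sum_i m_ia_i$. The difference is $\ord_tJ(f;D,E)=\Phi(m_1,\ldots,m_r)$.

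(b) By Proposition \ref{green}(a) the form $B_x$ is positive semidefinite, and for each $i$ we have
\[ B_x(\dd,\dd)\ \le\ g_{x_1a_1+\cdots+x_ra_r}(\dd)-g_{x_ia_i}(\dd)\ \le\ \|\dd\|^2\sum_{j\ne i}x_j|a_j| \, . \]
The same holds for $\ee$. The Cauchy--Schwarz inequality gives the bound, with $c=\|\dd\|\,\|\ee\|\max_j|a_j|$.

(c) Extend $z_1,\ldots,z_r$ to a regular system of parameters $z_1,\ldots,z_n$ of $R$, and let $m_1,\ldots,m_n$ be positive integers. The ring
\[ R[\pi]_{(z_1,\ldots,z_n,\pi)}\big/(z_1-\pi^{m_1},\ldots,z_n-\pi^{m_n}) \]
is a discrete valuation ring with uniformizer $\pi$, and its spectrum is a non-degenerate trait through $s$. Hence every element of $\zz_{>0}^r$ occurs in (a). This set is Zariski dense, so $\Phi$ is unique.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhj} O. Biesel, D. Holmes and R. de Jong, \emph{N\'eron models and the height jump divisor}, Trans. Amer. Math. Soc. 369 (2017), 8685--8723. References are to arXiv:1412.8207.

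\bibitem{blr} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol. 21, Springer, 1990.

\bibitem{bp} P. Brosnan and G. Pearlstein, \emph{Jumps in the Archimedean height}, Duke Math. J. 168 (2019).

\bibitem{sing} J. I. Burgos Gil, D. Holmes and R. de Jong, \emph{Singularities of the biextension metric for families of abelian varieties}, Forum Math. Sigma 6 (2018), e12.

\bibitem{pos} J. I. Burgos Gil, D. Holmes and R. de Jong, \emph{Positivity of the height jump divisor}, Int. Math. Res. Not. (2019); arXiv:1701.00370.

\bibitem{carney} A. Carney, \emph{Specialization of canonical heights on abelian varieties}, arXiv:2110.07664.

\bibitem{de} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, in: Current trends in arithmetical algebraic geometry, Contemp. Math. 67 (1987), 93--177.

\bibitem{sga} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I (SGA 7 I)}, Lecture Notes in Mathematics 288, Springer, 1972.

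\bibitem{hain} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in: Handbook of Moduli, vol. I, International Press, 2013.

\bibitem{holmes} D. Holmes, \emph{A N\'eron model of the universal jacobian}, Ann. H. Lebesgue 4 (2021). References are to arXiv:1412.2243.

\bibitem{hdj} D. Holmes and R. de Jong, \emph{Asymptotics of the N\'eron height pairing}, Math. Res. Lett. 22 (2015); arXiv:1304.4768.

\bibitem{mb} L. Moret-Bailly, \emph{M\'etriques permises}, in: S\'eminaire sur les pinceaux arithm\'etiques: la conjecture de Mordell, Ast\'erisque 127 (1985), 29--87.

\bibitem{yz} X. Yuan and S. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{zh} S. Zhang, \emph{Admissible pairing on a curve}, Invent. Math. 112 (1993), 171--193.

\end{thebibliography}

\end{document}
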